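\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\Lb}{\underline L}
\newcommand{\Cloc}{C^\infty_{\mathrm{loc}}}

\title{A short proof of blowup for 2D quasilinear wave equations
with higher-order null conditions and short pulse initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the 2D quasilinear wave equation
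$g^{\alpha\beta}(\p\phi)\p^2_{\alpha\beta}\phi=0$ with outgoing short pulse data
of width $\delta$ and amplitude $\delta^{2-\varepsilon_0}$. The null condition is
assumed to hold at order $k\ge2$ and to fail at order $k+1$. Ding, Xin and Yin
[arXiv:2610.18358] proved finite-time blowup, with explicit bounds on the lifespan,
for $\frac k{k+1}<\varepsilon_0<1$, and also for $\varepsilon_0=\frac k{k+1}$ under a
size condition on the profile. We give a short proof of their theorem, with the same
hypotheses and the same constants. An explicit contact transformation turns the
problem into one scalar second-order equation which stays regular when
characteristics cross. A single weighted energy inequality then controls the solution
without loss of derivatives. No optical function, null frame, hierarchy of singular
energies or Nash--Moser iteration is needed.
\end{abstract}

\noindent{\bf Keywords:} Quasilinear wave equation, short pulse initial data,
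higher-order null condition, lifespan, contact transformation

\tableofcontents

\section{Introduction}

\subsection{Main result}

Let $k\ge2$ be an integer. We study the equation
\begin{equation}\label{eq}
g^{\alpha\beta}(\p\phi)\p^2_{\alpha\beta}\phi=0,\qquad
(t,x)\in[1,\infty)\times\mathbb R^2,
\end{equation}
where $\p=(\p_0,\p_1,\p_2)$, $\p_0=\p_t$, and repeated Greek indices are summed over
$0,1,2$. The coefficients are smooth and symmetric, $g^{00}=-1$, and for small
$v\in\mathbb R^3$,
\begin{equation}\label{exp}
g^{\alpha\beta}(v)=m^{\alpha\beta}
+g^{\alpha\beta,\gamma_1\cdots\gamma_k}v_{\gamma_1}\cdots v_{\gamma_k}
+h^{\alpha\beta,\gamma_1\cdots\gamma_{k+1}}v_{\gamma_1}\cdots v_{\gamma_{k+1}}
+O(|v|^{k+2})
\end{equation}
with $m=\operatorname{diag}(-1,1,1)$. Write $x=r\omega$,
$\omega=(\omega_1,\omega_2)=(\cos\theta,\sin\theta)\in\mathbb S$, and $\omega_0=-1$.
We assume that the null condition holds at order $k$ and fails at order $k+1$:
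\begin{equation}\label{null}
\begin{split}
&g^{\alpha\beta,\gamma_1\cdots\gamma_k}\omega_\alpha\omega_\beta
\omega_{\gamma_1}\cdots\omega_{\gamma_k}\equiv0,\\
&H(\omega):=h^{\alpha\beta,\gamma_1\cdots\gamma_{k+1}}\omega_\alpha\omega_\beta
\omega_{\gamma_1}\cdots\omega_{\gamma_{k+1}}\not\equiv0.
\end{split}
\end{equation}

The initial data are short pulses, a type of data which goes back to
Christodoulou \cite{Ch2}:
\begin{equation}\label{data}
\phi|_{t=1}=\delta^{2-\varepsilon_0}\phi_0\Big(\frac{r-1}\delta,\omega\Big),\qquad
\p_t\phi|_{t=1}=\delta^{1-\varepsilon_0}\phi_1\Big(\frac{r-1}\delta,\omega\Big).
\end{equation}
Here $0<\varepsilon_0<1$ and
$\phi_0(\sigma,\omega),\phi_1(\sigma,\omega)\in C_0^\infty((-1,0)\times\mathbb S)$
are fixed, and $\delta>0$ is small. The pulse is required to be outgoing:
\begin{equation}\label{out}
(\p_t+\p_r)\phi|_{t=1}=O(\delta^{2-\varepsilon_0}).
\end{equation}
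The left side of \eqref{out} equals $\delta^{1-\varepsilon_0}(\phi_1+\p_\sigma\phi_0)$,
so \eqref{out} means that $\phi_1=-\p_\sigma\phi_0$. Set
\[
\varepsilon_k^*=\frac k{k+1},\qquad
\cH=(-1)^kH\phi_1^{k+1},\qquad
\Xi=\max_{\sigma,\omega}\,(-1)^kH\phi_1^k\p_\sigma\phi_1
=\frac1{k+1}\max_{\sigma,\omega}\p_\sigma\cH .
\]
The trigonometric polynomial $H$ has finitely many zeros. So if $\phi_1\not\equiv0$,
then $\cH\not\equiv0$, and $\Xi>0$ because $\cH$ has compact support.

The lifespan $T_\delta$ is the supremum of the $T$ for which \eqref{eq} with
\eqref{data} has a smooth solution on $[1,T)\times\mathbb R^2$. Blowup in finite time
means $T_\delta<\infty$. We give a new proof of the following theorem of Ding, Xin and
Yin \cite[Theorem 1.1]{DXY}.

\begin{theorem}\label{main}
Let $k\ge2$ and $\phi_1\not\equiv0$, and assume \eqref{exp}--\eqref{out}.
\begin{enumerate}
\item[(i)] If $\varepsilon_k^*<\varepsilon_0<1$, then $\phi$ blows up in finite time
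for all small $\delta$, and
\[
\limsup_{\delta\to0^+}\delta^{(k+1)(\varepsilon_k^*-\varepsilon_0)}(T_\delta-1)
\le\frac2{(k+1)\Xi}.
\]
\item[(ii)] If $\varepsilon_0=\varepsilon_k^*$ and $(k+1)\Xi>k-1$, then $\phi$ blows up
in finite time for all small $\delta$, and
\[
\limsup_{\delta\to0^+}T_\delta\le S_{\mathrm{crit}}
:=\Big(1-\frac{k-1}{(k+1)\Xi}\Big)^{-\frac2{k-1}}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $0<\varepsilon_0<\varepsilon_k^*$ and small $\delta$ the solution is global
\cite{DXYg}, so the exponent $\varepsilon_k^*$ is critical.
\end{remark}

\begin{remark}
The only earlier proof of Theorem \ref{main} known to us is the one in \cite{DXY}.
Like \cite{Sp,MY,LY,DXYs}, it follows the geometric method of Christodoulou
\cite{Ch1}, whose coordinates come from a solution of the eikonal equation. This
threatens a loss of derivatives. In \cite{DXY} the loss is avoided by renormalized
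transport equations for the geometric quantities, at the price of singular top-order
energies and a descent to lower orders. For small data, Alinhac \cite{A1,A2} had
handled the same loss by Nash--Moser iteration. For the Euler equations, Shkoller and
Vicol \cite{SV} avoid it with special differentiated Riemann variables. We do not solve
the eikonal equation at all. Accordingly, we do not recover the description of the
characteristic surfaces which \cite{DXY} obtains on the way to Theorem \ref{main}.
\end{remark}

\begin{remark}
Several ingredients below are borrowed. The reduction to a Burgers equation in slow
time is classical, see \cite{Ho,A1}. The idea of waiting for a time $O(\delta)$ and
integrating along incoming rays is taken from \cite{DXYg} and \cite[Section 2]{DXY}.
Our change of independent variables is a version of the one used for dispersionless
Kadomtsev--Petviashvili equations by Grava, Klein and Eggers \cite{GKE} and by
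Dubrovin, Grava and Klein \cite{DGK}, following Manakov and Santini \cite{MS}. In
\cite{GKE,DGK} it serves for numerics and asymptotics. Resolving singularities by
lifting a solution to the cotangent space is also an old idea, see \cite{Ts}. The
favorable sign produced by a decreasing Jacobian is central in \cite{A1,Ch1},
exponential weights are used in \cite{A1}, and our positivity argument is in the spirit
of Friedrichs \cite{Fr}. What we add is Lemma \ref{contact}, which gives a scalar
equation that can be differentiated without loss, and its combination with the tilted
time function of Section \ref{sec:mu}.
\end{remark}

\subsection{Sketch of the proof}

$\bullet$ We rescale around the direction of strongest compression. By the null
condition, \eqref{eq} becomes a small perturbation of a fixed equation for a function
$\psi(s,\xi,y)$. The limit equation has an explicit solution $\bar\psi(s,\xi)$ whose
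characteristics first cross at a time $s_*$. After a short initial layer, all
derivatives of $\psi-\bar\psi$ are small (Section \ref{sec:local}).

\smallskip\noindent
$\bullet$ We replace $\xi$ by a coordinate $u$ which is an explicit function of $s$,
$\xi$ and $\psi_\xi$, and we replace $\psi$ by a potential $w$ of Legendre type. Then
$w$ solves a scalar second-order equation which is regular even where the Jacobian
$\mu=\p\xi/\p u$ vanishes. The transform $\bar w$ of $\bar\psi$ is smooth for all
$s\ge0$, and its Jacobian $\bar\mu$ takes negative values after $s_*$
(Section \ref{sec:prelim}).

\smallskip\noindent
$\bullet$ We choose a time function $z$ close to $s$. Where its level sets first meet
$\{\bar\mu=0\}$, the differential $d\bar\mu$ is a negative multiple of $dz$. Because of
this sign, the standard energy identity with weight $e^{-Kz}$ controls all first
derivatives, uniformly as $\mu\to0$ (Sections \ref{sec:mu} and \ref{sec:energy}).

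\smallskip\noindent
$\bullet$ If $\phi$ stayed smooth for too long, a bootstrap argument in $H^8$ would
show that $\mu$ is positive and close to $\bar\mu$ at a point where $\bar\mu<0$. This
contradiction proves the theorem (Section \ref{sec:error}).

\smallskip
Only two results are quoted, both from textbooks: finite propagation speed, and the
$H^m$ energy inequality for symmetric hyperbolic systems. They are stated where they are
used, in Section \ref{sec:local}.

\subsection{Notation}

From now on the hypotheses of (i) or (ii) hold. Put
\[
a=\delta^{1-\varepsilon_0},\quad \lambda=a^{\frac{k+1}2},\quad
\tau=\frac\delta{\lambda^2}=\delta^{(k+1)(\varepsilon_0-\varepsilon_k^*)},\quad
\nu=\lim_{\delta\to0}\tau,\quad \eta=a^{1/2}+|\tau-\nu|.
\]
Thus $\nu=0$ in case (i) and $\nu=\tau=1$ in case (ii). We have
$\delta\le\lambda^2\le\lambda\le a\le\eta$, and $\eta$ is bounded by a positive power
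of $\delta$. Let $\p_\sigma\cH$ attain its maximum at $(\sigma_*,\omega_*)$, and let
$\theta_*$ be the angle of $\omega_*$. For $s\ge0$ and $u\in\mathbb R$ set
\[
h_*=(-1)^kH(\omega_*),\quad f(u)=\phi_1(-u,\omega_*),\quad
\varrho(s)=1+\nu s,\quad I(s)=\int_0^s\varrho(s')^{-\frac{k+1}2}\,ds'.
\]
Define $s_*>0$ by $I(s_*)=\frac2{(k+1)\Xi}$. In case (i), $I(s)=s$. In case (ii),
$I(s)=\frac2{k-1}\big(1-(1+s)^{-(k-1)/2}\big)$, so $s_*$ exists and
$1+s_*=S_{\mathrm{crit}}$. In both cases Theorem \ref{main} therefore reads
\begin{equation}\label{goal}
\limsup_{\delta\to0^+}\frac{T_\delta-1}\tau\le s_*.
\end{equation}

The constants $C$, and those implied by $O(\cdot)$, do not depend on $\delta$. A family
of functions is $O(M)$ in $\Cloc$ if, on each compact set, the functions are defined for
small $\delta$ and each of their derivatives (including order zero) is $O(M)$. We write
$\nabla$ for the gradient in $(s,\xi,y)$ or in $(s,u,y)$, according to the function on
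which it acts, and $\kappa$ for a multi-index. Unless stated otherwise,
$i,j,l\in\{0,1,2\}$ refer to these variables and are summed when repeated. Finally,
$n=(1,0,0)$.

\section{Rescaled equation and local solution}\label{sec:local}

Introduce new variables and a new unknown by
\[
t=1+\tau s,\qquad r=t-\delta\xi,\qquad \theta=\theta_*+\lambda\tau y,\qquad
\phi=a\delta\,\psi(s,\xi,y).
\]
Conditions \eqref{data} and \eqref{out} become
\begin{equation}\label{psidata}
\psi=\phi_0(-\xi,\omega),\qquad \psi_s=0\qquad\text{at }s=0.
\end{equation}
Finite propagation speed (see \cite[Chapter I]{So}) says that a smooth solution of
\eqref{eq} vanishes in a backward Minkowski light cone if its Cauchy data vanish on the
base. Hence $\psi=0$ unless $0\le\xi\le1+2(t-1)/\delta$.

Let $D=(\lambda^2\p_s,\p_\xi,\p_y)$. A \emph{bounded coefficient} is an expression
$b_\delta(s,\xi,y,D\psi,D^2\psi)$ with $b_\delta=O(1)$ in $\Cloc$. The letter $\cR$
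stands for any expression
\[
\cR=b_0+b_1\psi_s+b_2\cdot D\psi_s
\]
with bounded coefficients $b_0,b_1,b_2$. Multiplication by a bounded coefficient
preserves this form.

\begin{lemma}\label{rescale}
For an arbitrary smooth function $\psi$,
\begin{equation}\label{Q}
Q_\delta[\psi]:=-\frac\delta{a\lambda^2}\,g^{\alpha\beta}(\p\phi)\p^2_{\alpha\beta}\phi
=2\psi_{s\xi}+\lambda^2\psi_{ss}+\cN[\psi]+\eta\cR,
\end{equation}
where
$\cN[\psi]=h_*\psi_\xi^{k+1}\psi_{\xi\xi}+\nu\varrho^{-1}\psi_\xi-\varrho^{-2}\psi_{yy}$.
\end{lemma}

\begin{proof}
With $\omega^\perp=(0,-\omega_2,\omega_1)$ we have
$\delta\p_\alpha=-\omega_\alpha\p_\xi+\lambda r^{-1}\omega^\perp_\alpha\p_y
+\lambda^2n_\alpha\p_s$. Since $\omega$ depends only on $y$,
\[
\p_\alpha\phi=a(-\omega_\alpha\psi_\xi+R_\alpha),\qquad
\p^2_{\alpha\beta}\phi=\frac a\delta(\omega_\alpha\omega_\beta\psi_{\xi\xi}
+R_{\alpha\beta}),
\]
where $R_\alpha$ and $R_{\alpha\beta}$ are bounded coefficients and are also of the form
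$\lambda\cR$. The four terms of \eqref{exp} contribute to $Q_\delta[\psi]$, in order,
\begin{gather*}
2\psi_{s\xi}+\lambda^2\psi_{ss}+\tau r^{-1}\psi_\xi-r^{-2}\psi_{yy},\qquad
a^k\lambda^{-2}\cdot\lambda\cR,\\
(-1)^kH(\omega)\psi_\xi^{k+1}\psi_{\xi\xi}+\lambda\cR,\qquad a\cR.
\end{gather*}
In the second contribution, the product which contains no factor $R_\gamma$ or
$R_{\alpha\beta}$ has vanished by \eqref{null}. Since $k\ge2$, we have
$a^k\lambda^{-1}=a^{(k-1)/2}\le\eta$. Finally, $\tau-\nu$, $r-\varrho$ and
$\omega-\omega_*$ are $O(\eta)$ in $\Cloc$.
\end{proof}

Set $Q_0[\psi]=2\psi_{s\xi}+\cN[\psi]$. For $\delta\ge0$ the operator $Q_\delta$ is
quasilinear:
\begin{equation}\label{G}
Q_\delta[\psi]=G^{ij}_\delta\psi_{ij}+G_\delta,\qquad
G^{ij}_\delta-G^{ij}_0=O(\eta),\quad G_\delta-G_0=O(\eta)\quad\text{in }\Cloc.
\end{equation}
Here the coefficients are functions of $(s,\xi,y,\nabla\psi)$, and the estimates follow
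from \eqref{Q}. The form
$G_0^{ij}\zeta_i\zeta_j=2\zeta_0\zeta_1+h_*\psi_\xi^{k+1}\zeta_1^2-\varrho^{-2}\zeta_2^2$
has signature $(+,-,-)$. On any compact set of arguments, so does
$G^{ij}_\delta\zeta_i\zeta_j$ for small $\delta$.

For functions independent of $y$, the equation $Q_0[\psi]=0$ is the Burgers equation
$2p_s+h_*p^{k+1}p_\xi+\nu\varrho^{-1}p=0$ for $p=\psi_\xi$. The method of
characteristics gives a solution $\bar\psi$ which vanishes for $\xi\le0$ and satisfies
$\bar\psi(0,\xi)=\phi_0(-\xi,\omega_*)$:
\begin{equation}\label{burgers}
\bar\psi_\xi=\varrho^{-1/2}f(u)\qquad\text{at}\qquad
\xi=u+\tfrac12h_*I(s)f(u)^{k+1}.
\end{equation}
The Jacobian $\p\xi/\p u$ in \eqref{burgers} is
\begin{equation}\label{mubar}
\bar\mu(s,u)=1-\tfrac12I(s)\,(\p_\sigma\cH)(-u,\omega_*).
\end{equation}
Its minimum over $u$ is $1-I(s)/I(s_*)$, so $\bar\psi$ is smooth for $0\le s<s_*$.

At $s=0$ the higher $s$-derivatives of $\psi$ may be large, because the data also
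launch a weak incoming wave. We now show that they are close to those of $\bar\psi$ once
this wave has left.

\begin{proposition}\label{local}
Fix $L\ge1$, put $s_0=L\lambda^2$, and suppose that $T_\delta>1+L\delta$. Then for every
$\kappa$,
\[
\nabla^\kappa(\psi-\bar\psi)=O(\eta)\qquad\text{on }\{s=s_0,\ \xi\le2L,\ |y|\le L\}.
\]
\end{proposition}

\begin{proof}
Use the fast time $\hat t=s/\lambda^2=(t-1)/\delta\in[0,L]$, so that
$D=(\p_{\hat t},\p_\xi,\p_y)$. We write $v=\cO(M)$ on a set if $D^\kappa v=O(M)$ there
for every $\kappa$.

\smallskip
{\bf Step 1.} \emph{$\psi=\cO(1)$ on
$\Lambda_0=\{0\le\hat t\le L,\ \xi\le2L,\ |y|\le L\}$.}
The vector $\varphi=\p\phi$ solves the symmetric system
\[
\p_t\varphi_0=2g^{0j}\p_j\varphi_0+g^{ij}\p_j\varphi_i,\qquad
g^{ij}\p_t\varphi_j=g^{ij}\p_j\varphi_0,
\]
where in this step $i,j\in\{1,2\}$ are Cartesian indices. Substitute
$\delta\p_t=\p_{\hat t}+\p_\xi$ and
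$\delta\p_j=-\omega_j\p_\xi+\delta r^{-1}\omega_j^\perp\p_\theta$. This gives
$S^0\p_{\hat t}\varphi+S^1\p_\xi\varphi+S^2\p_\theta\varphi=0$, with $\varphi$
supported in $0\le\xi\le1+2L$. The symmetric matrices $S^0,S^1,S^2$ are smooth functions
of $(\hat t,\xi,\theta,\varphi)$, uniformly in $\delta$, and $S^0\ge\frac12$ for small
$\varphi$. For such a system the standard energy inequality (see \cite[Chapter 2]{Ma})
gives
\[
\|\varphi(\hat t)\|_{H^m(d\xi d\theta)}\le C_m\|\varphi(0)\|_{H^m(d\xi d\theta)}=O(a)
\]
for every $m$, as long as $\hat t\le L$ and the $C^1_{\xi,\theta}$ norm of $\varphi$
stays below a small fixed constant. By the case $m=3$, Sobolev embedding and continuity,
the last condition holds on $[0,L]$ for small $\delta$. The system then bounds the
$\hat t$-derivatives of $\varphi$ as well. Since $\psi_\xi=-a^{-1}\omega_j\varphi_j$,
$\p_y=\lambda\tau\p_\theta$, and $\psi=0$ for $\xi\le0$, the claim follows.

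\smallskip
{\bf Step 2.} \emph{$\psi-\bar\psi=\cO(\eta)$ on $\Lambda_0$.}
Let $\Lb=\p_{\hat t}+2\p_\xi$. The equations for $\psi$ and $\bar\psi$ are
\begin{equation}\label{transport}
\Lb\psi_s=-\cN[\psi]-\eta\cR,\qquad
\Lb\bar\psi_s=-\cN[\bar\psi]+\lambda^2\bar\psi_{ss}.
\end{equation}
Multiply the first by $\lambda^2$. As $\lambda^2\cR$ is a bounded coefficient, Step 1
gives $\Lb\psi_{\hat t}=\cO(\eta)$. Integrating along $\Lb$ from $\hat t=0$ and using
\eqref{psidata}, we get $\psi_{\hat t}=\cO(\eta)$. Hence
$\psi=\phi_0(-\xi,\omega_*)+\cO(\eta)$. The same holds for $\bar\psi$, because
$s=\lambda^2\hat t$.

\smallskip
{\bf Step 3.} \emph{For every $j\ge0$, $\p_s^j(\psi-\bar\psi)=\cO(\eta)$ on
$\Lambda=\Lambda_0\cap\{0\le\xi\le2\hat t\}$.}
Assume this up to order $j$, and let $v=\p_s^{j+1}(\psi-\bar\psi)$. Apply $\p_s^j$ to
the difference of the equations \eqref{transport}. By the induction hypothesis,
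\[
\p_s^j(\cN[\psi]-\cN[\bar\psi])=\cO(\eta),\qquad
\p_s^j\cR=b_1v+b_2\cdot Dv+\cO(1).
\]
Therefore
\[
\Lb v=-\eta(b_1v+b_2\cdot Dv)+\cO(\eta),\qquad b_1,b_2=\cO(1).
\]
The backward integral curves of $\Lb$ stay in $\Lambda$ until they reach $\xi=0$, where
$v$ vanishes to infinite order. Also, $\Lb$ commutes with $D$. So $v=\cO(M)$ implies
$v=\cO(\eta M+\eta)$. We may start from $v=\cO(\delta^{-1})$, since
$\p_s=\lambda^{-2}\p_{\hat t}$. As $\eta$ is bounded by a positive power of $\delta$,
finitely many repetitions give $v=\cO(\eta)$. This completes the induction. Now take
$\hat t=L$.
\end{proof}

\begin{remark}
Step 2 only needs $\psi_{\hat t}=O(\eta)$ in $\Cloc$ at $\hat t=0$. So our proof also
covers a profile $\phi_1$ which is perturbed by $O(\delta)$ in
$C_0^\infty((-1,0)\times\mathbb S)$.
\end{remark}

\section{Some preliminaries: a contact transformation}\label{sec:prelim}

Let
\[
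B(s,p)=\frac{h_*}{2(k+2)}\,\varrho(s)^{\frac{k+1}2}I(s)\,p^{k+2}.
\]
Differentiation shows that
\begin{equation}\label{B}
2B_{sp}=h_*p^{k+1}+\nu\varrho^{-1}pB_{pp}.
\end{equation}
Given a smooth function $\psi$, we evaluate $B$ and its partial derivatives at
$p=\psi_\xi$ and set
\begin{equation}\label{uw}
u=\xi-B_p,\qquad w=\psi-pB_p+B,\qquad \Gamma(s,\xi,y)=(s,u,y).
\end{equation}
On an open set where $u_\xi>0$ and $\Gamma$ is injective, we regard $w$ as a function of
$(s,u,y)$. Since $dw=(\psi_s+B_s)\,ds+p\,du+\psi_y\,dy$, we have
\begin{equation}\label{first}
\xi=u+B_p(s,w_u),\qquad \nabla\psi=\big(w_s-B_s(s,w_u),\,w_u,\,w_y\big),
\end{equation}
and
\begin{equation}\label{mu}
\mu:=1+B_{pp}(s,w_u)\,w_{uu}=\frac{\p\xi}{\p u}=\frac1{u_\xi}>0.
\end{equation}
By \eqref{first}, both the old coordinates and $\nabla\psi$ are functions of
$(s,u,y,\nabla w)$. This is the reason why no derivative will be lost.

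\begin{lemma}\label{contact}
For $\delta\ge0$ we have
$\mu Q_\delta[\psi]=F_\delta[w]:=F_\delta(s,u,y,\nabla w,\nabla^2w)$, where $F_\delta$
has the following properties.
\begin{enumerate}
\item[(a)] $F_\delta$ is smooth, also at arguments for which $1+B_{pp}w_{uu}\le0$.
Moreover $F_\delta-F_0=O(\eta)$ in $\Cloc$, and
\begin{equation}\label{F0}
F_0[w]=2w_{su}+\nu\varrho^{-1}w_u-\varrho^{-2}\big(\mu w_{yy}-B_{pp}w_{uy}^2\big).
\end{equation}
\item[(b)] Let $A^{ij}=\p F_\delta/\p w_{ij}$ be the symmetric matrix of principal
coefficients of the linearization. At any argument with $F_\delta=0$ and $\mu>0$, the
matrix $(A^{ij})$ has the same signature as $(G_\delta^{ij})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinates $(s,u,y)$ let $E_0=\p_s-B_{sp}\p_u$, $E_1=\p_u$ and $E_2=\p_y$. Let
$M_{ij}=(\nabla^2w)(E_i,E_j)$ be the Hessian of $w$ evaluated on these vectors. By
\eqref{first},
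\[
E_i\xi=\mathbf 1_{\{i=1\}}+B_{pp}M_{i1},\qquad E_i(\psi_j)=M_{ij}-B_{ss}n_in_j.
\]
The first identity shows that the fields $Y_i=E_i-\mu^{-1}B_{pp}M_{i1}E_1$ are dual to
$(ds,d\xi,dy)$. So they are the old coordinate fields, and the second identity gives
\begin{equation}\label{second}
\psi_{ij}=M_{ij}-B_{ss}n_in_j-\frac{B_{pp}M_{i1}M_{j1}}\mu,\qquad \mu=1+B_{pp}M_{11}.
\end{equation}
Thus $\mu\psi_{ij}$ is a polynomial in $\nabla w$ and $\nabla^2w$ whose coefficients are
smooth in $s$. Put $F_\delta=G_\delta^{ij}\,\mu\psi_{ij}+\mu G_\delta$, with the
arguments of $G^{ij}_\delta$ and $G_\delta$ given by \eqref{first}. This function is
smooth, and $F_\delta-F_0=O(\eta)$ by \eqref{G}. Special cases of \eqref{second} are
\begin{equation}\label{special}
\mu\psi_{\xi\xi}=w_{uu},\qquad \mu\psi_{s\xi}=w_{su}-B_{sp}w_{uu},\qquad
\mu\psi_{yy}=\mu w_{yy}-B_{pp}w_{uy}^2.
\end{equation}
Inserting them in $\mu Q_0$ and using \eqref{B}, we get \eqref{F0}.

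For (b), vary $\nabla^2w$ in the direction of a symmetric matrix $\dot w$, keeping the
other arguments fixed. Then $\dot M_{ij}=\dot w(E_i,E_j)$. With
$c_i=\mu^{-1}B_{pp}M_{i1}$, differentiation of \eqref{second} gives
\[
\dot\psi_{ij}=\dot M_{ij}-c_i\dot M_{j1}-c_j\dot M_{i1}+c_ic_j\dot M_{11}
=\dot w(Y_i,Y_j).
\]
Where $Q_\delta=0$, the variation of $F_\delta=\mu Q_\delta$ is therefore
$\mu G^{ij}_\delta\,\dot w(Y_i,Y_j)$. Hence $A=\mu G_\delta^{ij}\,Y_i\otimes Y_j$, and
$(Y_0,Y_1,Y_2)$ is a basis.
\end{proof}

For $\psi=\bar\psi$, the coordinate $u$ in \eqref{uw} is the label $u$ in
\eqref{burgers}. So the transform of $\bar\psi$ satisfies $w_u=\varrho^{-1/2}f(u)$ and
vanishes for $u\le0$. It equals
\begin{equation}\label{wbar}
\bar w=\varrho(s)^{-1/2}\phi_0(-u,\omega_*).
\end{equation}
This function is smooth and solves $F_0[\bar w]=0$ for \emph{all} $s\ge0$, and
$1+B_{pp}(s,\bar w_u)\bar w_{uu}=\bar\mu$. We write
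$A(\zeta,\zeta')=A^{ij}\zeta_i\zeta'_j$. By \eqref{F0}, the principal coefficients of the
linearization of $F_0$ at $\bar w$ are given by
\begin{equation}\label{Abar}
\bar A(\zeta,\zeta)=2\zeta_0\zeta_1-\varrho^{-2}\bar\mu\,\zeta_2^2.
\end{equation}

\section{Analysis of $\bar\mu$ and blowup mechanism}\label{sec:mu}

By \eqref{special}, $\p_r^2\phi=a\delta^{-1}w_{uu}/\mu$. So the obstruction to
smoothness is that $\mu$ follows $\bar\mu$ down to zero. In this section we choose the
regions on which the two will be compared.

Fix any $c\in(0,\frac13)$ so small that $c\bar\mu\le1$ for $0\le s\le s_*+1$. From now
on constants may depend on $c$. Define
\[
z=s+c\big(u+\sqrt{1+y^2}\,\big),\qquad \Omega^0_Z=\{s\ge0,\ u\ge0,\ z\le Z\}.
\]
The sets $\Omega_Z^0$ are compact and convex. By \eqref{Abar} and the choice of $c$,
\begin{equation}\label{timelike}
\bar A(dz,dz)=2c-c^2\varrho^{-2}\bar\mu\,\frac{y^2}{1+y^2}\ge c
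\qquad\text{for }0\le s\le s_*+1.
\end{equation}

\begin{lemma}\label{touch}
There is a number $Z_*<s_*+2c$ with the following properties.
\begin{enumerate}
\item[(a)] $\bar\mu\ge0$ on $\Omega^0_{Z_*}$. At each zero of $\bar\mu$ in
$\Omega^0_{Z_*}$ we have $d\bar\mu=\bar\mu_s\,dz$ and $\bar\mu_s<0$.
\item[(b)] If $Z>Z_*$, then $\bar\mu<0$ at some point of $\Omega_Z^0\cap\{s>s_*\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{mubar}, the closed set $\{s\ge0,\ \bar\mu\le0\}$ lies in
$\{s\ge s_*,\ 0<u<1\}$ and contains $(s_*,-\sigma_*,0)$. Let $Z_*$ be the minimum of $z$
on this set. Then $Z_*<s_*+2c$, and $\bar\mu\ge0$ on $\{z\le Z_*\}$ by continuity. A
zero of $\bar\mu$ in $\Omega^0_{Z_*}$ lies on the surface $\{z=Z_*\}$ and minimizes
$\bar\mu$ on it. So $d\bar\mu$ is a multiple of $dz$ there, and the factor is
$\bar\mu_s$ because $z_s=1$. At any zero, \eqref{mubar} gives $\bar\mu_s=-I'/I<0$. For
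(b), take a point where the minimum $Z_*$ is attained and increase $s$ slightly.
\end{proof}

We will use Proposition \ref{local} with $L=(s_*+3c)/c$ and $s_0=L\lambda^2$. Note that
$u\le L$ and $|y|\le L$ on $\Omega_Z^0$ when $Z\le s_*+3c$. Set
\[
\Omega_Z=\Omega_Z^0\cap\{s\ge s_0\},\qquad \Sigma_Z=\Omega^0_Z\cap\{s=s_0\},\qquad
\|V\|_K^2=\int_{\Omega_Z}e^{-Kz}|V|^2\,ds\,du\,dy.
\]

\section{Energy estimate}\label{sec:energy}

The following estimate requires the operator to be hyperbolic, but its constants do not
depend on how close the operator is to degenerating.

\begin{proposition}\label{energy}
There are $Z_1\in(Z_*,s_*+3c)$ and positive constants $K_0,\gamma,C$, independent of
$\delta$, with the following property. Let $s_0+c<Z\le Z_1$. Let $(A^{ij})$ be a smooth
symmetric matrix of signature $(+,-,-)$ on $\Omega_Z$ with
$\|A-\bar A\|_{C^1(\Omega_Z)}\le\gamma$. Then for all $K>K_0$ and all
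$V\in C^\infty(\Omega_Z)$ with $\nabla V=0$ on $\{u=0\}$,
\begin{equation}\label{EI}
\|\nabla V\|_K^2\le\frac C{K-K_0}\,\|A^{ij}V_{ij}\|_K^2+C\sup_{\Sigma_Z}|\nabla V|^2.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{The identity.} Let $X$ be the vector field with components
$X^i=A^{ij}z_j$, and let $J^i=2(XV)A^{ij}V_j-X^iA(dV,dV)$ be the usual energy current.
Then
\begin{equation}\label{div}
\p_i(e^{-Kz}J^i)=e^{-Kz}\big(2(XV)A^{ij}V_{ij}+q(dV)-K\cE(dV)\big),
\end{equation}
where
\begin{align*}
\cE(\zeta)&=2A(dz,\zeta)^2-A(dz,dz)A(\zeta,\zeta),\\
q(\zeta)&=2A(dz,\zeta)(\p_iA^{ij})\zeta_j+2(\p_iX^l)\zeta_lA^{ij}\zeta_j
-(\p_iX^i)A(\zeta,\zeta)-(XA^{ij})\zeta_i\zeta_j.
\end{align*}
Suppose that $A$ has signature $(+,-,-)$ and $A(dz,dz)>0$. Then $A$ is negative definite
on the $A$-orthogonal complement of $dz$. If $\zeta'$ is the component of $\zeta$ in this
complement, then $\cE(\zeta)=A(dz,\zeta)^2-A(dz,dz)A(\zeta',\zeta')$. Hence in this case
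\begin{equation}\label{pos}
\cE\text{ is positive definite}\qquad\text{and}\qquad\cE(dV)\ge(XV)^2.
\end{equation}

{\bf Step 2.} \emph{Positivity for the model.} Let $\bar X,\bar\cE,\bar q$ correspond to
$\bar A$, and consider a point of $\Omega^0_{Z_*}$. If $\bar\mu>0$ there, then $\bar\cE$
is positive definite by \eqref{timelike} and \eqref{pos}. If $\bar\mu=0$, then
$\bar\cE(\zeta)=2c^2\zeta_0^2+2\zeta_1^2$, which vanishes only on multiples of $dy$. For
$\zeta=dy$ we then have $\bar A^{ij}\zeta_j=0$, so only the last term of $\bar q$
survives. By Lemma \ref{touch}(a),
\[
\bar q(dy)=\varrho^{-2}\bar X\bar\mu=\varrho^{-2}\bar\mu_s\,\bar A(dz,dz)<0.
\]
So on the compact set $\Omega^0_{Z_*}\times\{|\zeta|=1\}$ we have $\bar\cE\ge0$, and
$\bar q<0$ wherever $\bar\cE=0$. The open subsets $\{K\bar\cE-\bar q>0\}$ increase with
$K$ and cover this set. Hence $K_0\bar\cE-\bar q$ is positive definite on
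$\Omega^0_{Z_*}$ for some $K_0>0$.

{\bf Step 3.} \emph{Conclusion.} The forms $\cE$ and $q$ depend continuously on the
point, on $A$ and on $\nabla A$. By Step 2 and \eqref{timelike}, we can choose $Z_1>Z_*$
close to $Z_*$ and $\gamma>0$ small so that every $A$ in the statement satisfies
$A(dz,dz)>0$ and $K_0\cE(\zeta)-q(\zeta)\ge\gamma|\zeta|^2$ on $\Omega_Z$. In particular
\eqref{pos} applies, and
\[
K\cE(dV)-q(dV)\ge\gamma|\nabla V|^2+(K-K_0)(XV)^2.
\]
Integrate \eqref{div} over $\Omega_Z$. The flux through $\{u=0\}$ vanishes. The outward
flux through $\{z=Z\}$ is nonnegative, because $J^iz_i=\cE(dV)$. Since $e^{-Kz}\le1$ on
$\Sigma_Z$, we obtain
\[
\gamma\|\nabla V\|_K^2+(K-K_0)\|XV\|_K^2
\le2\|XV\|_K\|A^{ij}V_{ij}\|_K+C\sup_{\Sigma_Z}|\nabla V|^2.
\]
Young's inequality gives \eqref{EI}.
\end{proof}

\section{Bootstrap assumptions and estimates for the error terms}\label{sec:error}

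\subsection{Bootstrap assumptions}

Suppose, for a contradiction, that
\begin{equation}\label{absurd}
T_\delta>1+\tau(s_*+3c)\qquad\text{along a sequence }\delta\to0.
\end{equation}
For these $\delta$, the function $\psi$ is smooth on
$\mathcal V=\{0<s<s_*+3c,\ \xi<1/\delta,\ y\in\mathbb R\}$, since $r>0$ there. Define
$u$ by \eqref{uw} and let
\[
\cU=\{(s,\xi,y)\in\mathcal V:\ u_\xi(s,\xi',y)>0\text{ for all }\xi'\le\xi\}.
\]
This set is open, because $u=\xi$ for $\xi\le0$. On $\cU$ the map $\Gamma$ preserves $s$
and $y$, and $u_\xi>0$. So $\Gamma$ is a diffeomorphism of $\cU$ onto an open set
$\Gamma(\cU)$. On $\Gamma(\cU)$ the function $w$ is smooth, $F_\delta[w]=0$ and $\mu>0$.
The difference $W=w-\bar w$ vanishes for $u\le0$.

\begin{lemma}\label{initial}
For small $\delta$ we have $\Sigma_{Z_1}\subset\Gamma(\cU)$, and
$\nabla^\kappa W=O(\eta)$ on $\Sigma_{Z_1}$ for every $\kappa$.
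\end{lemma}

\begin{proof}
On $\{s=s_0,\ \xi\le2L,\ |y|\le L\}$, Proposition \ref{local} and $I(s_0)\le L\lambda^2$
give $u=\xi+O(\lambda^2)$ and $u_\xi=1+O(\lambda^2)$. So this set lies in $\cU$, and its
image contains $\Sigma_{Z_1}$. By \eqref{uw} and the chain rule, $\Gamma(P)$ and
$(\nabla^\kappa w)(\Gamma(P))$ are smooth functions of $P$ and of finitely many
derivatives of $\psi$ at $P$, as long as $u_\xi(P)>0$. These functions do not depend on
$\delta$. Let $\bar\Gamma$ be the map \eqref{uw} for $\bar\psi$. For $P$ in the above
set, Proposition \ref{local} gives
\[
\Gamma(P)-\bar\Gamma(P)=O(\eta),\qquad
(\nabla^\kappa w)(\Gamma(P))-(\nabla^\kappa\bar w)(\bar\Gamma(P))=O(\eta).
\]
The lemma follows because $\bar w$ is a fixed smooth function.
\end{proof}

For $s_0+c\le Z\le Z_1$, our bootstrap assumptions are
\begin{equation}\label{boot}
\Omega_Z\subset\Gamma(\cU)\qquad\text{and}\qquad
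\|W\|_{C^5(\Omega_Z)}:=\max_{|\kappa|\le5}\,\sup_{\Omega_Z}|\nabla^\kappa W|\le\eta^{1/2}.
\end{equation}

\subsection{Treatment of the error terms}

\begin{proposition}\label{improve}
For small $\delta$, the assumptions \eqref{boot} imply
$\|W\|_{C^5(\Omega_Z)}\le C\eta$. Neither $C$ nor the required smallness of $\delta$
depends on $Z$.
\end{proposition}

\begin{proof}
The set $\Omega_{s_0+c}$ is the single point $(s_0,0,0)$, where $W$ vanishes to infinite
order. So assume $Z>s_0+c$. By \eqref{boot} and \eqref{first}, the derivatives of $w$ of
order at most $5$, as well as $\xi$ and $\nabla\psi$, are bounded on $\Omega_Z$ uniformly
in $\delta$ and $Z$. Let $A^{ij}=\p F_\delta/\p w_{ij}$, evaluated at $w$. By
Lemma \ref{contact}, $A$ has signature $(+,-,-)$ and
$\|A-\bar A\|_{C^1(\Omega_Z)}\le C\eta^{1/2}$. Thus Proposition \ref{energy} applies for
small $\delta$.

Let $|\kappa|=7$. By the chain rule,
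\[
\nabla^\kappa\big(F_\delta[w]\big)=A^{ij}\nabla^\kappa w_{ij}+\Phi_\kappa[w].
\]
Each term of $\Phi_\kappa[w]$ is a derivative of $F_\delta$ times a product of
derivatives of $w$ of order at most $8$. At most one factor has order greater than $5$,
since such a factor uses at least four of the seven differentiations. Subtract the same
identity for the fixed smooth function $\bar w$. We have $F_\delta[w]=0$, and
$F_\delta[\bar w]=(F_\delta-F_0)[\bar w]=O(\eta)$ in $\Cloc$. The mean value theorem
therefore gives
\begin{equation}\label{error}
|A^{ij}\nabla^\kappa W_{ij}|\le C\eta+C\sum_{|\kappa'|\le8}|\nabla^{\kappa'}W|
\qquad\text{on }\Omega_Z.
\end{equation}

If $V=0$ on $\{u=0\}$, then $\|V\|_K\le L\|V_u\|_K$. This follows by integration in $u$,
because $u\le L$ and the weight decreases in $u$. Hence
$N_K:=\sum_{|\kappa'|\le8}\|\nabla^{\kappa'}W\|_K^2$ is bounded by a constant times the
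sum of its terms of order $8$. Apply \eqref{EI} to $V=\nabla^\kappa W$ for all
$|\kappa|=7$, and use \eqref{error} and Lemma \ref{initial}. This gives
\[
N_K\le\frac C{K-K_0}\,(N_K+\eta^2)+C\eta^2,
\]
with $C$ independent of $K$, $Z$ and $\delta$. Fix $K=K_0+2C$. Then $N_K=O(\eta^2)$, and
so $\|W\|_{H^8(\Omega_Z)}=O(\eta)$.

Finally, let $V=\nabla^\kappa W$ with $|\kappa|\le5$. Since $V=0$ for $u\le0$,
d'Alembert's formula in the variables $(u,y)$ gives
\[
V(s,u,y)=V(s_0,u,y)+\frac12\int_{s_0}^s\iint_{0\le u'\le u-|y-y'|}
(V_{suu}-V_{syy})(s',u',y')\,du'\,dy'\,ds'.
\]
If $(s,u,y)\in\Omega_Z$, the region of integration lies in $\Omega_Z$, because
$\sqrt{1+y^2}$ is $1$-Lipschitz. Lemma \ref{initial} and the Cauchy--Schwarz inequality
now give $|V|\le C\eta+C\|W\|_{H^8(\Omega_Z)}=O(\eta)$.
\end{proof}

\subsection{Closure of the bootstrap assumptions and proof of Theorem \ref{main}}

Take $\delta$ in the sequence \eqref{absurd} so small that Proposition \ref{improve}
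applies and $C\eta<\eta^{1/2}$. We claim that \eqref{boot} holds for $Z=Z_1$.

It holds for $Z=s_0+c$. If it holds for some $Z<Z_1$, then it holds for slightly larger
values, by Proposition \ref{improve}, compactness, and the openness of $\Gamma(\cU)$.
It remains to show that it holds for $Z\in(s_0+c,Z_1]$ if it holds for all smaller
values.

Any $P\in\Omega_Z$ is a limit of points $P_m\in\Omega_Z$ with $z(P_m)<Z$, for instance
along the segment from $(s_0,0,0)$ to $P$. By \eqref{first} and \eqref{boot}, the
$\xi$-coordinates of the points $\Gamma^{-1}(P_m)$ are bounded independently of $m$ and
$\delta$. So a subsequence of these points converges to some $P'\in\mathcal V$. Consider
the half-line which starts at $\Gamma^{-1}(P_m)$ in the direction of decreasing $\xi$.
It is mapped into $\Omega_{z(P_m)}\cup\{u\le0\}$, so $u_\xi=1/\mu\ge1/C$ on it by
\eqref{mu} and \eqref{boot}. Since $\psi$ is smooth on $\mathcal V$, the same bound
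holds on the half-line which starts at $P'$. Thus $P'\in\cU$ and
$P=\Gamma(P')\in\Gamma(\cU)$. The bound in \eqref{boot} extends to $P$ by continuity.
This proves the claim.

On $\Omega_{Z_1}$ we now have $\mu>0$ by \eqref{mu}, and $\mu=\bar\mu+O(\eta)$ by
Proposition \ref{improve}. On the other hand, Lemma \ref{touch}(b) gives a point of
$\Omega^0_{Z_1}\cap\{s>s_*\}$, independent of $\delta$, at which $\bar\mu<0$. This point
lies in $\Omega_{Z_1}$ for small $\delta$. Letting $\delta\to0$ gives a contradiction.

So \eqref{absurd} is false, and $T_\delta\le1+\tau(s_*+3c)<\infty$ for all small
$\delta$. Since $c$ can be taken arbitrarily small, \eqref{goal} follows. This proves
both parts of Theorem \ref{main}. \qed

\end{document}
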